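\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\sS}{\mathsf S}
\newcommand{\sU}{\mathsf U}
\newcommand{\sE}{\mathsf E}
\newcommand{\sL}{\mathsf L}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A formula for the homotopy class of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

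\begin{abstract}
Let $\mc B$ be a cooriented branched surface carrying a foliation $\mc F$ of a closed oriented $3$-manifold. Cigna's maw dual graph computes the Euler class of $\mc F$ from $\mc B$. We compute the whole homotopy class of the plane field $T\mc F$. From the way the sectors meet along the branching locus we write down a system of linear equations and a quadratic form. When the Euler class is torsion, they give a closed formula for Gompf's three-dimensional invariant. For an arbitrary Euler class, they give the intersection form, the Chern class and the obstruction number of a simply connected spin$^c$ filling, and these data determine $T\mc F$ up to homotopy. We also reduce the comparison of two foliations relative to a toroidal boundary to the closed case.
\end{abstract}

\maketitle

\section{Introduction}

The Euler class is only the first of the homotopy invariants of a cooriented foliation. This paper shows how to read the remaining ones from a branched surface.

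Let $\xi$ be an oriented plane field on a closed oriented $3$-manifold $M$. Over the $2$-skeleton, the homotopy class of $\xi$ is a spin$^c$ structure, whose first Chern class is the Euler class $e(\xi)$. Plane fields with the same spin$^c$ structure can still differ by an element of $\pi_3(S^2)$. If $e(\xi)$ is torsion, this last difference is measured by Gompf's invariant $\theta(\xi)=4d_3(\xi)\in\mathbb Q$ \cite{Gom}. On an integral homology sphere, for instance, every Euler class vanishes and $\theta$ is a complete invariant. Homotopy classes of plane fields also form the grading set of monopole and Heegaard Floer homology \cite{KM,HR}.

Cigna proved that if $\mc F$ is carried by a cooriented branched surface $\mc B$ whose exterior is a union of product balls, then $e(\mc F)$ is Poincar\'e dual to an explicit weighting of the graph dual to $\mc B$ \cite[Theorem 1.2]{Cig}. This generalises results of Lackenby and Dunfield. For branched standard spines, the Euler class and the spin$^c$ structure had been described by Benedetti and Petronio \cite{BP97,BP01}. None of these formulas detects the action of $\pi_3(S^2)$. On rational homology spheres, Lescop computes from a Heegaard diagram a combination of $\theta$ and the Casson--Walker invariant \cite{Les15,Les14}. We know of no earlier formula for $\theta$ itself in terms of a branched surface.

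\bigskip

Every cooriented branched surface with product exterior can be made \emph{cellular}, meaning that its sectors are disks and its complementary regions are balls, without changing its plane field (Lemma \ref{lem:cellular}). To a cellular $\mc B$ we associate a \emph{maw diagram}. This is an arrangement of curves in a rectangle, three for each edge of the branching locus, whose cells are labelled by permutations of a finite set of corners. The cycles of these permutations are the unknowns of a linear system. We call its solutions \emph{weight systems}, and we write $Z$ for the lattice of integral solutions of the homogeneous system. Counting signs at the crossings of the diagram gives a quadratic form $Q$ and a number $\gl$. All of this is defined in Section \ref{sec:diagram}.

\begin{theorem}\label{thm:theta}
Let $\mc B$ be a cellular branched surface in a closed manifold $M$, with $n$ triple points and $b$ complementary balls, and let $\mc F$ be a foliation carried by $\mc B$. Fix a maw diagram. The class $e(\mc F)$ is torsion if and only if some weight system $y$ is $Q$-orthogonal to $Z$. For any such $y$,
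\[
\theta(T\mc F)=\gl-Q(y)-3\,\sigma(Q|_Z)+4n+2b,
\]
where $\sigma$ denotes the signature.
\end{theorem}

When the Euler class is not torsion, $\theta$ is not defined. A homotopy class is then specified by a $4$-manifold $W$ bounded by $M$, a spin$^c$ structure $\mathfrak t$ on $W$ and an integer $k$, as recalled in Section \ref{sec:invariants}. A maw diagram provides such data if it is \emph{full}, which can always be arranged.

\begin{theorem}\label{thm:class}
Let $\mc B$ and $\mc F$ be as above, with no assumption on $e(\mc F)$, and fix a full maw diagram. It yields a simply connected $4$-manifold $W$ with boundary $M$ and intersection lattice $(Z,Q|_Z)$. There are weight systems $y$ all of whose weights are odd integers. For each of them, $T\mc F$ is homotopic to the plane field determined by $(W,\mathfrak t,k)$, where
\[
c_1(\mathfrak t)=Q(y,\cdot)\in\Hom(Z,\Z),\qquad 4k=Q(y)-\gl-4n-2b-2\rk Z-2 .
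\]
In particular, $e(\mc F)=0$ if and only if some integral weight system is $Q$-orthogonal to $Z$.
\end{theorem}

Integrability plays no role: both theorems hold for the plane field of $\mc B$, whether or not $\mc B$ carries a foliation. The diagram can be chosen with $O(n^2)$ crossings, so all the quantities above are computed by linear algebra in polynomial time. In contrast with the Euler class, $\theta$ cannot be a sum of local contributions (Remark \ref{rem:nonlocal}).

Cigna also allows $M$ to have toroidal boundary. In that setting we do not define a numerical invariant. We show instead, in Theorem \ref{thm:boundary}, that homotopy relative to the boundary is detected on two closed manifolds, where the theorems above apply.

\bigskip

\noindent\textbf{Structure of the paper.} Sections \ref{sec:branched} and \ref{sec:invariants} collect what we need about branched surfaces and plane fields. The maw diagram is defined in Section \ref{sec:diagram}. Section \ref{sec:map} realises it by a map $M\to\R^2$, and Section \ref{sec:proof} uses this map to prove Theorems \ref{thm:theta} and \ref{thm:class}. We work out the Reeb foliation in Section \ref{sec:reeb}, compare with earlier results in Section \ref{sec:previous}, and treat manifolds with boundary in Section \ref{sec:boundary}.

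\bigskip

\noindent\textbf{Notation.} The manifold $M$ is smooth, connected and oriented, and it is closed except in Section \ref{sec:boundary}. Boundaries are oriented with the outward normal first. A cooriented surface is oriented so that its orientation followed by its coorientation is that of $M$. We write $Q(\cdot,\cdot)$ for the symmetric bilinear form with $Q(y,y)=Q(y)$. Angles are measured in full turns.

\section{Foliations and branched surfaces}\label{sec:branched}

We use the generic local models and the terminology of \cite[Section 2]{Cig}. All branched surfaces are cooriented, and the words \emph{upper} and \emph{lower} refer to the coorientation.

\begin{definition}[Product exterior]
A branched surface $\mc B$ has \emph{product exterior} if its complementary regions are products $S\times[-1,1]$ whose interval fibers, together with those of the fibered neighbourhood $N(\mc B)$, are tangent to a nowhere zero vector field $v$ positively transverse to $\mc B$. The \emph{plane field} $\xi_{\mc B}$ is any plane field transverse to $v$, cooriented by $v$.
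\end{definition}

A foliation $\mc F$ carried by $\mc B$ is transverse to $v$, so $T\mc F$ is homotopic to $\xi_{\mc B}$.

\begin{definition}[Cellular]
A branched surface with product exterior is \emph{cellular} if its complementary regions are balls, its sectors are disks, and it has at least one triple point.
\end{definition}

The branching locus $G$ is then a connected $4$-valent graph with $n$ vertices and $2n$ edges. It is the $1$-skeleton of a cell structure on $M$.

\begin{lemma}\label{lem:cellular}
Every branched surface with product exterior can be made cellular by adding annuli and disks transverse to $v$.
\end{lemma}

\begin{proof}
Let $S\times[-1,1]$ be a complementary region, and let $a\subset S$ be a generic simple closed curve or properly embedded arc. Tilt $a\times[-1,1]$ until it is transverse to $v$, coorient it by $v$, and smooth it onto $\mc B$. This replaces the region by the product over $S$ cut along $a$. After finitely many steps all regions are balls $D\times[-1,1]$. Each sector lies in the floor $D\times\{-1\}$ of one ball. In each ball, repeat the operation along a nonempty family of disjoint arcs meeting every component of the graph which the branching locus traces on the floor. This cuts all sectors into disks and creates triple points.
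\end{proof}

\section{Homotopy invariants of plane fields}\label{sec:invariants}

We identify an oriented plane field $\xi$ with its positive normal vector field. It is also the same thing as a spin$^c$ structure $\mathfrak s_\xi$, with determinant line bundle $\xi$, together with a unit spinor. Let $W$ be a compact oriented $4$-manifold with $\partial W=M$, and let $\mathfrak t$ be an extension of $\mathfrak s_\xi$ to $W$. We write $k\in\Z$ for the Euler number of the positive spinor bundle $S^+$ relative to that spinor. The following facts can be found in \cite[Section 4]{Gom} and \cite[Section 28]{KM}.

\begin{theorem}\label{thm:classical}
\begin{enumerate}
\item Modification in a ball defines a transitive action of $\pi_3(S^2)=\Z$ on the homotopy classes with a given spin$^c$ structure. The stabiliser is $\langle e(\xi),H_2(M)\rangle$.
\item Unit sections of $S^+|_M$ are classified up to homotopy by their relative Euler number. Hence $(W,\mathfrak t,k)$ determines $\xi$ up to homotopy.
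\item Every $\xi$ is the field of complex tangencies on the boundary of some almost complex $W$. If $e(\xi)$ is torsion, then $\theta(\xi)=c_1^2-2\chi(W)-3\sigma(W)$ depends only on $\xi$, and $\mathfrak s_\xi$ and $\theta(\xi)$ together determine $\xi$ up to homotopy.
\end{enumerate}
\end{theorem}

We will compute $k$ and $\theta$ by integration. Fix a metric connection on $\xi$, and a connection on $TW$ which on a collar of $M$ is the sum of this connection and the trivial one on $\R^2$. Let $p_1$ be its Pontryagin form. An \emph{extension} is a closed $2$-form $F$ on $W$ which equals the Euler form of $\xi$ on a collar. Put
\[
I(F)=\int_W(p_1-F\wedge F).
\]

\begin{lemma}\label{lem:CW}
If $F$ is the Chern form of a connection on $\det\mathfrak t$ extending the one on $\xi$, then $I(F)=-2\chi(W)-4k$. If $F$ is an exact extension, then $\theta(\xi)=I(F)-3\sigma(W)$.
\end{lemma}

\begin{proof}
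If $W$ is almost complex with complex tangencies $\xi$, then $k=0$, and $p_1=c_1^2-2c_2$ gives $I(F)=-2\chi(W)$. In general, close up $W$ with an almost complex manifold bounded by $-M$. The first claim follows from the identity $4c_2(S^+)=c_1^2-2\chi-p_1$ on closed $4$-manifolds.

If $F=da$, then $\int_WF\wedge F=\int_Ma\wedge da$ depends only on the Euler form. The difference $\int_Wp_1-3\sigma(W)$ is independent of $W$, by the signature theorem and Novikov additivity. So we may assume that $W$ is almost complex, with Chern form $F_0$. Then $c_1^2=\int(F_0-F)^2=\int F_0^2-\int F^2$, and the second claim follows from $I(F_0)=-2\chi(W)$.
\end{proof}

\subsection{Reversing a gradient}
Let $t$ be a Morse function on $M$ whose critical points are paired by disjoint smooth arcs, each the closure of a gradient line. A nowhere zero field $u$, tangent to the arcs, \emph{reverses} them if
\begin{itemize}
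\item $\nabla t$ has the form $-cu$ with $c\ge0$ exactly on the arcs, and
\item the component of $\nabla t$ orthogonal to $u$ vanishes transversally along the arcs.
\end{itemize}
The derivative of that component is an automorphism $L$ of the normal bundle of the arcs. If $D$ denotes the normal derivative of the normal component, then
\begin{equation}\label{eq:L}
L=D(\nabla t)+c\,Du .
\end{equation}
At the endpoints, $L$ is the Hessian of $t$ on the normal plane. Every path of automorphisms with these endpoints occurs, since $Du$ can be prescribed freely.

\begin{lemma}\label{lem:reverse}
The homotopy class of $u$ depends only on that of $L$ relative to the endpoints. Composing $L^{-1}$ with one right-handed turn along an arc is a modification in a ball. If the connection and $F$ are changed only near that ball, it lowers $I(F)$ by $4$.
\end{lemma}

\begin{proof}
A homotopy of $L$ is realised by a homotopy of reversing fields near the arcs. Elsewhere $u$ only has to avoid the direction of $-\nabla t$, which is a contractible condition. This proves the first claim.

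The arcs, framed by $L^{-1}$, form the Pontryagin manifold of $u$ relative to $\nabla t$. A right-handed turn of the framing therefore acts by a fixed generator of $\pi_3(S^2)$, and changes $I$ by a universal constant. To find it, take $t=\re z_1$ on $S^3\subset\C^2$ and the arc $\{z_2=0,\ \im z_1\le0\}$. It is reversed by $u_\pm=\nabla t+(0,\pm iz_2)+v_0$, where $v_0$ is a large multiple of $(-iz_1,0)$ cut off near the arc. By \eqref{eq:L}, as $t$ increases, $L$ goes from a positive to a negative scalar through a positive multiple of $\pm i$. So $L^{-1}$ makes half a left-handed turn for $u_+$ and half a right-handed turn for $u_-$. The field $u_\pm$ is linearly homotopic to $(-iz_1,\pm iz_2)$. Thus $u_-$ is homotopic to a normal of the standard contact structure, which has $\theta=-2$, and $u_+$ to its mirror image, which has $\theta=2$.
\end{proof}

\section{The maw diagram}\label{sec:diagram}

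Let $\mc B$ be cellular. The idea is to sweep out $M$ by a two-parameter family of curves running along $\mc B$. These curves are obtained from the boundaries of the sectors by reconnecting them along the edges of $G$. The maw diagram records where the reconnections happen.

In each complementary ball $D\times[-1,1]$ take the \emph{equatorial disk} $D\times\{0\}$, attached to the branching locus and cooriented \emph{against} $v$. Sectors and equatorial disks are called \emph{faces}. They are oriented polygons, with $8n$ corners in total at the triple points.

Four sheets meet along an edge $e$ of $G$. On the side towards which the maw vector field points there is a single sheet $\sS$. On the other side there are an upper sheet $\sU$, an equatorial sheet $\sE$ and a lower sheet $\sL$. We orient $e$ as the boundary of $\sS$. Each sheet contributes a side of a polygon, which we call a \emph{strand}. The strands $\sS,\sE$ run in the direction of $e$, and $\sU,\sL$ run against it.

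We place four \emph{switches} on $e$, each joining two strands. In the direction of $\sU$ and $\sL$ they come in this order:
\[
r_e^-\text{ joins }\sU,\sL;\qquad p_e\text{ joins }\sS,\sL\ \text{ and }\ q_e\text{ joins }\sE,\sU;\qquad r_e^+\text{ joins }\sU,\sL .
\]

\begin{definition}[Maw diagram]
Let $\Delta=[-1,1]\times[0,1]$. A \emph{maw diagram} consists of three curves in $\Delta$ for each edge $e$:
\begin{itemize}
\item a semicircle $r_e$ with centre $(0,1)$, the radii being distinct numbers in $(\frac12,1)$;
\item two graphs of functions $[-1,1]\to(\frac12,1)$, also called $p_e$ and $q_e$.
\end{itemize}
Near and outside the smallest semicircle, the graphs are horizontal and disjoint. Inside it they may have transverse double points. The components of the complement of the curves are the \emph{cells}.

The diagram is \emph{full} if $G$ has a spanning tree $T$ such that, for each edge $e\notin T$, some cell inside the smallest semicircle lies below the graphs $p_{e'}$ with $e'\in T\cup\{e\}$ and above all the other graphs.
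\end{definition}

For Theorem \ref{thm:theta} all the graphs may be horizontal. To get a full diagram, keep the graphs $p_{e'}$ with $e'\in T$ on top, and let each remaining $p_e$ rise in turn to the position just below them.

\begin{definition}[Circuits and regions]
Fix a point in a cell. The switches $p_e$ and $q_e$ are \emph{on} if the point lies above the corresponding graph. The switch $r_e^-$ (resp.\ $r_e^+$) is \emph{on} if the point lies horizontally to the right of the left (resp.\ right) half of $r_e$. Travel along the boundaries of the faces. At a switch which is on, jump to the other strand and continue in the direction of that strand. The closed itineraries are the \emph{circuits}. An arrival at a switch, whether on or off, is a \emph{visit} to it.

As cyclic sequences of corners, the circuits depend only on the cell. Crossing a curve merges two circuits or splits one, and leaves the others unchanged. A \emph{region} is an equivalence class of pairs (cell, circuit), where an unchanged circuit is identified across the curve.
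\end{definition}

\begin{definition}[Weight systems]
A \emph{weight system} assigns a real number $y_R$ to each region $R$, subject to the following conditions.
\begin{enumerate}
\item[(W1)] The total weight of the circuits of a cell decreases by $1$ on crossing a graph upwards, and increases by $1$ on crossing a semicircle inwards.
\item[(W2)] In the cell along the bottom of $\Delta$, the boundaries of the sectors have weight $1$ and those of the equatorial disks have weight $-1$.
\item[(W3)] In the cells along the top of $\Delta$, all circuits have weight $-1$.
\end{enumerate}
We write $Z$ for the lattice of integral solutions of the associated homogeneous system.
\end{definition}

To define the quadratic form, order the corners arbitrarily and read every circuit from its least corner. Consider one of the four quadrants at a crossing of the diagram. Its sides correspond to two switches $A$ and $B$, named so that the quadrant is swept counterclockwise from the side $A$ to the side $B$. Let $c$ be a circuit of this quadrant which visits both switches. Give each pair (visit of $c$ to $A$, visit of $c$ to $B$) the value $\frac12$ if the visit to $A$ comes first, and $-\frac12$ otherwise. The average of these values is the \emph{angle} of $c$ at the quadrant.

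The crossing is \emph{special} if, in some quadrant, a circuit $c$ makes its visits in the cyclic order $A,B,A,B$. In the two neighbouring quadrants, $c$ splits into circuits $c_1,c_2$ and $d_1,d_2$ respectively. We number them so that $c_1$ and $d_1$ share a stretch of $c$ which runs from a visit to $A$ to the next visit to $B$.

\begin{definition}[Gleams and quadratic form]
The \emph{gleam} $g(R)$ of a region is the sum of all the angles of its circuits. We set
\[
\gl=\sum_Rg(R),\qquad Q(y)=\sum_Rg(R)\,y_R^2-\frac12\sum_{\text{special crossings}}(y_{c_1}-y_{c_2})(y_{d_1}-y_{d_2}).
\]
\end{definition}

The term of a special crossing does not depend on the choices made. Choosing the other stretch changes the sign of both factors, and the opposite quadrant has the same $A$, the same $B$ and the same stretches.

\section{A map to the plane}\label{sec:map}

We now construct a map $f=(t,h):M\to\R^2$ whose fibers are the circuits, and we express $\xi_{\mc B}$ in terms of $t$.

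\subsection{The function $t$}
Let $P$ be the union of the faces. Call the lower half of each complementary ball \emph{positive} and the upper half \emph{negative}. Every face is cooriented from its negative to its positive side.

Take a thin open neighbourhood $N$ of $G$, foliated by disks tangent to $v$ and transverse to $G$. We call these disks \emph{slices} and coorient them by the orientation of the edges. Near a triple point they are positively transverse to both branch curves. In each ball, extend the slices over the \emph{slab} $D\times(-\frac34,\frac34)$ as the vertical half-planes bounded by the axis $\{0\}\times(-\frac34,\frac34)$. Inside the slices of $N$, spread the sheets of $P$ apart so that they meet at positive angles.

Outside $N$, choose a function $t_0$ with zero set $P$ which increases along $v$ outside the slabs and equals $-\psi\sin(\pi z)$ on the slabs. Here $z$ is the height, and $\psi>0$ is a radial function on $D$ whose only critical point is a nondegenerate maximum. In a slice of $N$, the set $P$ is a cross. Near a triple point it consists of two crosses joined along a prong, which collide at the triple point and separate in a different way. The signs alternate between the prongs. So we can extend $t_0$ over $N$ with the following local forms, where $w$ is a complex coordinate on the slices and $\zeta$ parametrises them positively.
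\begin{itemize}
\item Along an edge, $t_0=\im w^2$, and $\sS,\sU,\sE,\sL$ are the rays through $1,i,-1,-i$. With our orientation of the edges, the chart $(w,\zeta)$ is positive.
\item Near a triple point, $t_0=\im(w^3-3\mu(\zeta)w)$, where $\mu$ is smooth, $\mu(0)=0$ and $\mu(\zeta)^3>0$ for $\zeta\ne0$.
\end{itemize}
The restrictions of $t_0$ to the slices have critical points only on $G$ and on the axes.

Let $\tau$ be a function on $N$, constant on slices, which vanishes with positive derivative at the triple points. Along each edge, from tail to head, let it rise to a positive maximum, fall to a negative minimum and rise again. Put $t=t_0+\varepsilon\tau$, with $\tau$ cut off away from $G$ and $\varepsilon>0$ small.

The function $t$ is Morse. Its critical points are the endpoints of $2n+b$ arcs: the part of each edge on which $\tau$ decreases, and the segment $|z|\le\frac12$ of each axis. We call them \emph{edge arcs} and \emph{axial arcs}.

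\subsection{The function $h$}
Truncate $P$ near the triple points, keeping the edge arcs. On each truncated edge choose a function $\eta(\zeta)$ with a single minimum and with value $1$ at both ends. We choose $\tau$ and $\eta$ so that the curves $(\tau,\eta)$ are concentric circular arcs, nested like the semicircles $r_e$. Their centre lies slightly below height $1$, so their tips bend inwards. We call their images under $(\tau,\eta)\mapsto(\varepsilon\tau,\eta)$ \emph{horseshoes}.

Take $\varepsilon\ll\delta\ll1$. Identify $\Delta$ with $[-\delta,\delta]\times[0,1]$ by a diffeomorphism which preserves each side, takes semicircles to horseshoes, and takes graphs to graphs lying higher than the bottoms of the horseshoes.

Near an edge, set
\[
h=\eta(\zeta)+\re w^2 .
\]
Thus $h$ increases from the edge into $\sS$ and $\sE$, and decreases into $\sU$ and $\sL$. Extend $h$ over each truncated face so that it equals $1$ on the truncations, has one minimum of value $0$, and has one saddle next to each side of type $\sS$ or $\sE$. The ascending separatrices of this saddle run parallel to the side. On an equatorial disk we put the minimum on the axis.

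Extend $h$ to the thickening $\{|t|\le\delta\}$ of the truncated faces, letting the saddle values vary with $t$. The saddle next to the side $\sS$ of $e$ follows the graph $p_e$, and the one next to $\sE$ follows $q_e$. We keep $h$ increasing along a fixed arc from the minimum of each face to each of its corners. We now have a submanifold $K\subset M$ and a map $f:K\to\Delta$, and each corner gives a section of $f$ over $\{h>0\}$.

The complement of $K$ consists of balls, which we call \emph{caps}. There is one at each triple point and one in each half of each complementary ball.

A cap at a triple point meets $\{t=-\delta\}$ in three disks. As $t$ increases, the two incoming edges add two bands. By the local model, these join the three disks into one. The two outgoing edges then cut this disk into three. We give $h$ one maximum on each disk. When two disks merge, a saddle enters the cap, and we cancel it against one of the two maxima. Before a disk splits we do the reverse.

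In the remaining caps the level surfaces of $t$ are spheres. The Reeb graph of $h$ on the boundary sphere is a tree, which we root at the minimum on the axis. A trivalent vertex farthest from the root is adjacent to two leaves other than the root. At least one of them lies in a disk bounded by a single loop of the critical figure eight, so it can be cancelled against the saddle. Moving into the cap, we cancel all saddles in this way, one at a time, and keep the root on the axis. Near the critical point of $t$ we take $h$ to be linear.

We orient the fibers of $f$ so that $(\partial_t,\partial_h,\text{fiber})$ is positive.

\begin{proposition}\label{prop:map}
The singularities of $f$ are folds and cusps. A component of a fiber contains at most one singular point, except over the crossings of the diagram, where it may contain two indefinite fold points. The indefinite folds of $f|_K$ map onto the curves of the diagram. The components of the fiber of $f|_K$ over a point of a cell are its circuits.
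\end{proposition}

\begin{proof}
Away from the edges and the extrema of $t$, the map $f$ is a one-parameter family of functions on surfaces, which are Morse except for the cancellations above. At the extrema it has definite folds. Near an edge,
\[
h+it=w^2+\eta(\zeta)+i\varepsilon\tau(\zeta),
\]
so the edge is an indefinite fold whose image is its horseshoe. This gives the first three claims.

For small $h>0$, the fiber consists of one curve in each face, oriented as the boundary of the face. Once $h$ exceeds the minimum of $\eta$ on an edge $e$, the strands $\sU$ and $\sL$ cross $e$ near its head, run inside $\sS$ and $\sE$, and cross back near its tail. Regard the piece inside $\sS$ as the middle part of $\sL$, and the piece inside $\sE$ as the middle part of $\sU$.

The strands cross $e$ where $\eta=h$, and there $w^2=i(t-\varepsilon\tau)$. If $t<\varepsilon\tau$, the fiber joins $\sL$ to $\sS$ and $\sU$ to $\sE$. If $t>\varepsilon\tau$, it joins them the other way round. Since $\tau$ is negative near the head and positive near the tail, these are the rules for $r_e^-$ and $r_e^+$. Finally, passing the saddle in $\sS$ reconnects the strand $\sS$ with the middle part of $\sL$, and passing the saddle in $\sE$ reconnects $\sE$ with the middle part of $\sU$. These are the rules for $p_e$ and $q_e$.
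\end{proof}

\subsection{The plane field}
The edge arcs and the axial arcs lie on folds of $f$. They are gradient lines of $t$ for any metric making them orthogonal to $\ker df$. Such metrics form a convex set, so we may pass freely from one to another.

Along such an arc, let $\nu$ be a unit normal to the image of the fold, and let $H$ be the Hessian of $\langle f,\nu\rangle$ on $\ker df$. We have $\nu=\partial_t$ at one endpoint and $\nu=-\partial_t$ at the other. For a reversing field, $L^{-1}H$ is therefore a path of orientation-preserving automorphisms between scalars of opposite signs. We call its number of right-handed turns the \emph{twist}. It lies in $\frac12+\Z$.

\begin{proposition}\label{prop:field}
The field $v$ is homotopic to a field which reverses the $2n+b$ arcs, with twist $-\frac12$ along each of them.
\end{proposition}

\begin{proof}
Use a metric which is Euclidean in $(w,\zeta)$ near $G$ and is the standard product metric near the axes. Let $\ell$ be a field orthogonal to the slices, positive on $N$ and on the slabs minus their axes, and zero elsewhere. Let it equal $\partial_\zeta$ near $G$ and the rotation field near the axial arcs. Let $v_0$ be a nonnegative multiple of $v$, supported near the axial arcs and longer than $\nabla t$ on them. Put
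\[
u=\nabla t+\ell+v_0 .
\]
Off the axes, $\nabla t$ can be a nonpositive multiple of $\ell+v_0$ only at critical points of $t$ on the slices, that is, on $G$. Here we use that $dt(\ell)=0$ on the support of $v_0$. On $G$ we have $\nabla t=\varepsilon\tau'\partial_\zeta$. It follows that $u$ is nowhere zero, and that $\nabla t$ is a nonpositive multiple of $u$ exactly on the arcs.

In the same way, $u_s=\nabla t+s(\ell+v_0)$ is nowhere zero for all $s\ge1$. We claim that for large $s$ the field $u_s+s'v$ is nowhere zero for all $s'\ge0$. Since $\ell\perp v$, a zero would lie in the compact set $\{dt(v)\le0\}$. On this set $\ell+v_0\neq0$, so $|s(\ell+v_0)+s'v|\ge s|\ell+v_0|>|\nabla t|$. This proves the claim, and hence $u$ is homotopic to $v$.

On an edge arc, \eqref{eq:L} shows that $Lw$ is a positive multiple of $i\bar w$. As $\zeta$ increases, the inward normal $\nu$ turns from $-\partial_t$ through $\partial_h$ to $\partial_t$. So $Hw=2\lambda\bar w$, where $\lambda$ goes from $-i$ through $1$ to $i$. Thus $L^{-1}H$ is a positive multiple of $i\bar\lambda$, and the twist is $-\frac12$.

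On an axial arc, $H$ is definite. The field $\ell$ turns in the direction of the boundary of the equatorial disk, which is counterclockwise about the direction of increasing $t$. As for the field $u_+$ in the proof of Lemma \ref{lem:reverse}, $L$ is invertible and $L^{-1}$ makes half a left-handed turn.
\end{proof}

\section{Proof of the formula}\label{sec:proof}

Let $X$ be the Stein factorisation of $f$, that is, the space of components of its fibers. It is a $2$-dimensional polyhedron \cite{Lev}. Its edges come from folds, and its vertices come from cusps and from components with two singular points. Its $2$-dimensional strata are oriented by $f$. Over $\Delta$ they are the regions of the diagram, so we also call them regions.

We use the following construction of Costantino and Thurston \cite[Sections 2 and 4]{CT}. Fill each regular fiber component with a disk. The preimage of a short arc transverse to an edge of $X$ is a disk or a pair of pants. It has now become a $2$-sphere, which we fill with a ball and call a \emph{cross-section}. What is left around each vertex is a $3$-sphere, which we also fill. The result is a $4$-manifold $W$ with boundary $M$ which collapses onto $X$. It is a union of \emph{blocks}: $R\times D^2$ for each slightly shrunken region $R$, $[0,1]\times B^3$ for each edge, and $B^4$ for each vertex. The blocks $R\times D^2$ have the product orientation. We subdivide the edge blocks whenever convenient.

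We compute $I(F)$ block by block. Most blocks have an orientation-reversing symmetry and contribute nothing.

\subsection{Mirrors}
Near a singular point, $f$ has one of the forms $(s,w_1^2\pm w_2^2)$ and $(s,w_1^2+w_2^3+sw_2)$. These are preserved by $w_1\mapsto-w_1$, and the folds also by $w_2\mapsto-w_2$. Along the remaining arcs of a singular fiber, $f$ is a product. So the local reflections extend to an $f$-preserving involution near a fiber component whenever they extend to an involution of the component itself.

The singular components are a point, a figure eight, a cusped circle, a chain of three circles, or two circles meeting twice. The last type occurs exactly at the special crossings. Each of the first four types has a reflection which preserves every nearby circle. We call it the \emph{mirror}.

At a special crossing, the local reflections generate a Klein group which acts freely on the four arcs. This gives two commuting orientation-reversing involutions $\rho_c$ and $\rho_d$. The first exchanges $c_1$ with $c_2$ and preserves $d_1$ and $d_2$, and the second does the opposite. On each of the four adjacent pairs of pants, one of them is the mirror.

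The mirrors of a disk or of a pair of pants form a connected space, so we can interpolate between them along the edges of $X$. Parametrise the circles over the regions by $\R/\Z$, up to rotation, so that all these involutions act by isometries. Choose connections on these circle bundles for which the reflection axes are parallel near the boundaries of the regions. The involutions extend over the edge blocks, and over collars of the boundaries of the vertex blocks. This is all we need on a vertex block. Indeed, two $4$-balls glued along any diffeomorphism form a homology sphere, so the integral of $p_1-F\wedge F$ over a $4$-ball depends only on the data near its boundary.

Choose an invariant metric on $M$ which, over the regions, is built from the Euclidean metric of the plane and the chosen connections. By Proposition \ref{prop:field} and Lemma \ref{lem:reverse}, we can take $\xi_{\mc B}$ to be $\xi=u^\perp$, where $u$ has the following properties.
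\begin{itemize}
\item It equals $\nabla t$ outside thin tubes around the $2n+b$ arcs.
\item Along each arc, $L$ is a multiple of $H$, except inside one edge block. This \emph{twisted block} carries the whole twist $-\frac12$.
\item It is invariant under all the involutions, except in the interior of the twisted blocks.
\end{itemize}
Outside thin tubes around the folds, the unit tangent to the fibers is a section of $\xi$. We give $\xi$ a connection for which this section is parallel, and which is invariant wherever $u$ is. The Euler form is then supported in the tubes, and its flux is constant along each fold.

\subsection{Weights}
For an extension $F$ and a region $R$, let $y_R$ be the integral of $F$ over a disk fiber of $R\times D^2$.

\begin{lemma}\label{lem:weights}
The numbers $y_R$ form a weight system, and every weight system arises in this way. Regions which meet $\partial\Delta$ or lie in a cap have weight $\pm1$. Evaluation on the disks identifies $H^2(W,M)\cong H_2(W)$ with $Z$.
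\end{lemma}

\begin{proof}
The integral of $F$ over the boundary of a cross-section vanishes. This gives one equation for each edge of $X$. Away from the reversed arcs, the disk or pair of pants lies in a level surface of $t$ and is tangent to $\xi$. By the Poincar\'e--Hopf Theorem, the Euler form integrates over it to its Euler characteristic. So the weight is $1$ next to a minimum of $h$ and $-1$ next to a maximum, and the total weight drops by $1$ on passing a saddle upwards.

Since the flux is constant, each equation persists along its fold. Near the tips of a horseshoe, upwards means outwards, and this gives (W1). The fold containing an axial arc continues beyond the critical points of $t$ as a curve of maxima, and this gives (W2).

In a cap, the equations are posed on the Reeb trees of the level surfaces, and the values at the leaves determine the solution. Explicitly, a circle bounds a disk in its level surface which lies in the cap and misses the axial arc. Its weight is $1$ if $h$ increases out of this disk, and $-1$ otherwise. This gives (W3). Along the left and right sides of $\Delta$, conditions (W1)--(W3) are these same equations on trees. Hence the solutions of the equations on $X$ correspond exactly to the weight systems, and they have the stated weights $\pm1$.

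Given a solution, put $y_R$ times a Thom form on each $R\times D^2$. The equations say that this form, together with the Euler form on $M$, extends to a closed form on the edge blocks. There is no obstruction on the vertex blocks. Finally, the homogeneous equations define the $2$-cycles of $X$, and the disks are dual to the regions. The last claim follows by Poincar\'e duality.
\end{proof}

In particular, two extensions with the same weights differ by a form which is exact relative to $M$. So $I(F)$ depends only on $y$.

\begin{proposition}\label{prop:integral}
If $F$ is an extension with weight system $y$, then $I(F)=\gl-Q(y)+4n+2b$.
\end{proposition}

\begin{proof}
\emph{Region blocks.} Let $\alpha$ be the connection form of the circle bundle over $R$, with period $1$ on the fibers, and put $\kappa(R)=-\int_Rd\alpha$. Let $\Omega=d(\beta\alpha)$, where the radial function $\beta$ is $-1$ near the centre of the disk and $0$ near its boundary. Then $\Omega$ is a Thom form and $\int\Omega\wedge\Omega=\kappa(R)$. We take $F=y_R\Omega$.

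The bundle $TW$ is the sum of a trivial horizontal bundle and the vertical bundle. The latter has a natural connection with Euler form $\Omega$, for which the radial direction is parallel near $M$. This agrees with the connection fixed on $M$, and $p_1=\Omega\wedge\Omega$. So the block contributes $\kappa(R)(1-y_R^2)$. If $R$ meets $\partial\Delta$ or lies in a cap, this is zero, as is its contribution to $\sum g(R)(1-y_R^2)$.

For the other regions we claim that $\kappa(R)=g(R)$. The least corner of the circuit gives a section over $R$. By Stokes' Theorem, $\kappa(R)$ is the number of turns which a parallel direction makes along $\partial R$ relative to this section. Along a side of $R$, let $\phi\in(0,1)$ be the mean position of the visits to the corresponding switch, measured from the section. The visits are symmetric under the mirror, so $\phi$ marks a point on its axis, which is parallel. Thus $\kappa(R)$ is the sum of the increments of $\phi$ along the sides. The boundary of $R$ enters a quadrant along the side $B$ and leaves it along the side $A$. Therefore
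\[
\kappa(R)=\sum(\phi_B-\phi_A),
\]
summed over the quadrants where the circuit visits both switches.

We check that each term is the angle defined in Section \ref{sec:diagram}. Moving the starting point of the circuit past a visit changes $\phi_B-\phi_A$ and the angle by the same amount, so one starting point suffices. If the visits do not alternate, those to $A$ and those to $B$ are centred at opposite ends of the mirror axis. Reading the visits to $A$ first, both quantities equal $\frac12$. If the visits alternate, the Klein group forces them to be equally spaced. Reading $A,B,A,B$, both quantities equal $\frac14$. This proves the claim.

\smallskip
\emph{Blocks with a mirror.} Consider the cross-sections, the untwisted edge blocks and the non-special vertex blocks. By averaging, we take the connection on them to be invariant under the mirror and $F$ to be anti-invariant. This agrees with the choices already made on $M$ and on the region blocks. The mirror preserves $p_1-F\wedge F$ and reverses the orientation, so these blocks contribute $0$.

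\smallskip
\emph{Twisted blocks.} Fix the data at the two ends of such a block, and let $J(m)$ be its contribution when the twist is $m$. The mirror gives $J(-m)=-J(m)$, and Lemma \ref{lem:reverse} gives $J(m+1)=J(m)-4$. Hence $J(-\frac12)=2$. The twisted blocks contribute $2(2n+b)$ in total.

\smallskip
\emph{Special vertex blocks.} The contribution of such a block does not depend on the mirror-symmetric data chosen on its four cross-sections, because two choices are joined by a symmetric collar, which contributes $0$. So it is a polynomial of degree at most two in the local weights. The local solutions of (W1) have coordinates $y_c$, $y_{c_1}-y_{c_2}$ and $y_{d_1}-y_{d_2}$. Applying $\rho_c$ and $\rho_d$ shows that the polynomial is odd in each of the last two. It therefore equals
\[
C\,(y_{c_1}-y_{c_2})(y_{d_1}-y_{d_2})
\]
for some constant $C$.

To find $C$, take a local section $\Sigma$ of $f$ through the midpoint of the stretch from $A$ to $B$ shared by $c_1$ and $d_1$. Let $x$ be the local $2$-cycle with weight $1$ on the four regions met by $\Sigma$, and let $F_x$ be a corresponding form vanishing on $M$. Then $C=-\int F_x\wedge F_x$.

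On the boundary of the block, we can take $F_x$ to be the Thom form of a knot. This knot passes through the centres of the disks and runs in the mirror planes of the four cross-sections, and the mirrors are parallel for its normal connection. It is parallel to $\partial\Sigma$, so it bounds a copy of $\Sigma$ pushed into $W$. The direction pointing towards $\Sigma$ is a nowhere zero normal field on that copy. As for the region blocks, $-\int F_x\wedge F_x$ is the total turning of this direction relative to the mirrors.

Go counterclockwise around the crossing, starting in the quadrant of $c$. In each cross-section the direction stays on one side of the mirror. Measure its angle from the fixed arc of the pair of pants which joins the two circles met by $\Sigma$. On crossing $B$ the circle splits, and the angle goes from $\frac18$ to $\frac14$. On crossing $A$ two circles merge, and the angle goes from $-\frac14$ to $-\frac18$. Each of these happens twice, so $C=4\cdot\frac18=\frac12$.

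Adding the four kinds of contribution proves the proposition.
\end{proof}

Suppose that an extension $F$ exists. For $x\in Z$, let $F_x$ be a closed form vanishing near $M$ which represents $x$. Applying Proposition \ref{prop:integral} to $F+sF_x$ for $s\in\R$ gives
\begin{equation}\label{eq:pairing}
\int_WF\wedge F_x=Q(y,x),\qquad\int_WF_x\wedge F_x=Q(x).
\end{equation}
In particular, $Q|_Z$ is the intersection form of $W$.

\begin{proof}[Proof of Theorem \ref{thm:theta}]
The Euler class is torsion if and only if the Euler form has an exact extension. By Poincar\'e duality and \eqref{eq:pairing}, an extension is exact if and only if its weight system is $Q$-orthogonal to $Z$. Together with Lemma \ref{lem:weights}, this gives the first claim. The formula follows from Lemma \ref{lem:CW} and Proposition \ref{prop:integral}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The map $M\to X$ has connected fibers, so $\pi_1(G)\to\pi_1(M)\to\pi_1(X)$ is onto. Let $e\notin T$, and take the cell provided by fullness. Join it to the top of $\Delta$ by an arc inside the smallest semicircle, crossing once each graph $p_{e'}$ with $e'\in T\cup\{e\}$ and no other curve. Add to the preimage of this arc in $K$ one level disk in the cap at each triple point. The resulting surface has one disk for each vertex of $G$ and one band along each edge of $T\cup\{e\}$. It is an annulus whose core is freely homotopic to the cycle of $T\cup\{e\}$. Its boundary circles are fiber components, so this cycle dies in $X$. Hence $X$ and $W$ are simply connected, and $\chi(W)=1+\rk Z$.

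Since $H^3(W,M)=H_1(W)=0$, the structure $\mathfrak s_\xi$ extends to some $\mathfrak t$ on $W$. Let $F$ be a Chern form as in Lemma \ref{lem:CW}. The weight $y_R$ is the Chern number of $\mathfrak t$ on a disk fiber, relative to the tangent of its boundary circle. Its parity is the obstruction to extending over the disk the frame made of $\partial_t$, $\partial_h$, the outward normal and the tangent. The last two vectors turn once, so $y_R$ is odd.

Twisting $\mathfrak t$ by $x\in H^2(W,M)=Z$ replaces $y$ by $y+2x$, so every odd weight system occurs. By \eqref{eq:pairing} we have $c_1(\mathfrak t)=Q(y,\cdot)$, and this determines $\mathfrak t$ because $W$ is simply connected. Lemma \ref{lem:CW} and Proposition \ref{prop:integral} give the value of $k$, and Theorem \ref{thm:classical}(2) gives the homotopy class.

Finally, $e(\mc F)=c_1(\mathfrak t)|_M$ vanishes if and only if $Q(y,\cdot)=Q(x,\cdot)$ on $Z$ for some $x\in Z$. The integral weight systems are exactly the differences $y-x$, and the last claim follows.
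\end{proof}

\section{The Reeb foliation of the $3$-sphere}\label{sec:reeb}

Let $\mc B\subset S^3$ be the union of a Heegaard torus and two meridian disks whose boundaries cross once. It is cellular, with $n=1$ and $b=2$, and it carries a Reeb foliation $\mc F$. Coorient the disks so that the cores of the two solid tori, oriented by $v$, have linking number $-1$. Let $e$ and $e'$ be the boundaries of the upper and of the lower disk. The eight corners can be numbered so that the strands are
\[
\begin{array}{c|cccc}
&\sS&\sU&\sE&\sL\\\hline
e&1\to6&5\to5&7\to7&2\to4\\
e'&6\to2&4\to1&8\to8&3\to3
\end{array}
\]
Let $r_e$ be the outer semicircle, and take horizontal graphs in the order $p_e,q_e,p_{e'},q_{e'}$ from the bottom. Table \ref{table} lists the circuits. There is a unique weight system, so $Z=0$.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccccc}
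\toprule
$\ov{148},\ov{263},\ov{57}$&$\ov{148},\ov{27563}$&$\ov{14275638}$&$\ov{142756},\ov{38}$&$\ov{156},\ov{274},\ov{38}$\\
$14,\ov{263},\ov{57},\ov8$&$14,\ov{27563},\ov8$&$1427563,\ov8$&$\ov{142756},3,\ov8$&$\ov{156},\ov{274},3,\ov8$\\
$14,\ov{26},3,\ov{57},\ov8$&$14,\ov{2756},3,\ov8$&$\mathbf{143},\ov{2756},\ov8$&$14,\ov{2756},3,\ov8$&$\ov{156274},3,\ov8$\\
$14,\ov{26},3,5,\ov7,\ov8$&$14,256,3,\ov7,\ov8$&$\mathbf{143},256,\ov7,\ov8$&$14,256,3,\ov7,\ov8$&$15624,3,\ov7,\ov8$\\
$1624,3,5,\ov7,\ov8$&$\mathbf{16254},3,\ov7,\ov8$&$\mathbf{162543},\ov7,\ov8$&$\mathbf{16254},3,\ov7,\ov8$&$1624,3,5,\ov7,\ov8$\\
\bottomrule
\end{tabular}
\medskip
\caption{The circuits for the Reeb foliation, placed as their cells are in $\Delta$. Symmetric entries of the bottom row are the same cell. Plain circuits have weight $1$ and overlined ones have weight $-1$. The weights of the bold ones are given in the text.}\label{table}
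\end{table}

Only three regions have weight different from $\pm1$:
\[
\begin{array}{c|c|l}
\text{region}&\text{weight}&\text{gleam}\\\hline
16254&3&0+\frac12-\frac12+\frac14=\frac14\\[2pt]
162543&5&-\frac12+\frac12=0\\[2pt]
143&3&\frac12-\frac12+0+\frac12=\frac12
\end{array}
\]
The two special crossings lie on the right half of $r_e$. Their terms vanish, because $1624$ and $5$ have equal weights, and so do $156$ and $274$. Hence $\gl-Q(y)=(\frac14+\frac12)(1-9)=-6$, and
\[
\theta(T\mc F)=-6+4+4=2 .
\]
This is the expected value, since $v$ is homotopic to a Hopf field whose orbits link negatively. The mirror image of $\mc F$ has $\theta=-2$, although it has the same Euler class and the same spin$^c$ structure.

\begin{remark}\label{rem:nonlocal}
The Reeb foliation with $\theta=-2$ descends to the quotient of $S^3$ by the diagonal cyclic subgroup of $SU(2)$ of order $p$. There its plane field is homotopic to the complex tangencies on the boundary of the minimal resolution of the $A_{p-1}$ singularity. So the quotient has $\theta=-2p+3(p-1)=p-3$, and $\theta$ is not multiplicative under coverings. Consequently no formula for $\theta$ can be a sum of terms depending only on the local structure of $\mc B$.
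\end{remark}

\section{Previous work on combinatorial formulas for plane fields}\label{sec:previous}

\subsection{Euler classes and spin$^c$ structures}
The use of branched spines to encode nonsingular vector fields goes back to Ishii \cite{Ish} and to Benedetti and Petronio \cite{BP97}. The latter authors used the maw vector field to write a cochain for the Euler class, and in \cite{BP01} they gave an Euler chain for the spin$^c$ structure. Dunfield computed the Euler class of the foliation associated with a foliar orientation of a triangulation \cite{Dun}, and Cigna's formula includes this case \cite{Cig}. The branched surface dual to a foliar orientation is already cellular, so our theorems apply to it directly, with $n$ the number of tetrahedra.

\subsection{Heegaard diagrams}
Reversing a gradient along arcs is the standard way of associating a vector field with a generator of a Heegaard diagram \cite{OS,HR}. For such a field on a rational homology sphere, Lescop gave a combinatorial formula for $\Theta=6\lambda+\frac14p_1$ \cite{Les15}. Here $\lambda$ is the Casson--Walker invariant, and her invariant $p_1$ agrees with $\theta$ up to a normalisation. She also computed the variation of $\theta$ between generators of one diagram \cite{Les14}. Theorem \ref{thm:theta} gives $\theta$ without knowledge of $\lambda$ and for any first Betti number, and Theorem \ref{thm:class} also covers non-torsion Euler classes.

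\subsection{Shadows}
Gleams, and their relation with the intersection form, are due to Turaev \cite{Tur}. The manifold $W$, and the fact that a quadratic number of crossings suffices to fill a triangulated $3$-manifold, are due to Costantino and Thurston \cite{CT}; see also \cite{IK}. Costantino computed the Chern class of the almost complex structure determined by a branched shadow \cite{Cos}. Kalm\'ar and Stipsicz expressed signature defects through the singular sets of fold maps on a given $4$-manifold \cite{KS}. The principle that only chiral singular fibers contribute to the signature appears in the work of Saeki and Yamamoto \cite{SY}. What we add is a map $f$ adapted to $\mc B$, for which both the fibers and the prescribed plane field are explicit, and the evaluation in Proposition \ref{prop:integral}.

\section{Manifolds with toroidal boundary}\label{sec:boundary}

Let $M$ be compact with nonempty toroidal boundary. Let $\mc B_0$ and $\mc B_1$ be branched surfaces transverse to $\partial M$ with product exterior. Assume that they agree near $\partial M$, together with their vector fields. We close them up in two ways.

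First, $\mc B_i\cup\mc B_0$ is a branched surface with product exterior in the double $DM$.

Second, choose one slope on each boundary torus so that the slopes are independent in $H_1(M;\mathbb Q)$. This is possible because the kernel of $H_1(\partial M;\mathbb Q)\to H_1(M;\mathbb Q)$ is Lagrangian. Let $\widehat M$ be the Dehn filling along these slopes. Let $\widehat{\mc B}_i\subset\widehat M$ be the smoothed union of $\mc B_i$, of $\partial M$ cooriented outwards, and of a fixed cooriented meridian disk in each solid torus. It has product exterior. Its plane field equals $\xi_{\mc B_i}$ on $M$ minus a collar, and is independent of $i$ elsewhere.

By Lemma \ref{lem:cellular}, Theorems \ref{thm:theta} and \ref{thm:class} apply to both closures.

\begin{theorem}\label{thm:boundary}
The plane fields $\xi_{\mc B_0}$ and $\xi_{\mc B_1}$ are homotopic relative to $\partial M$ if and only if their closures are homotopic both in $DM$ and in $\widehat M$.
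\end{theorem}

\begin{proof}
A homotopy relative to $\partial M$ extends to both closures. Conversely, the first obstruction to a relative homotopy lies in $H^2(M,\partial M)$. This group injects into $H^2(DM)$, because $DM$ retracts onto its other half. So the obstruction vanishes, and relative to the boundary the two plane fields differ by some $j\in\pi_3(S^2)$.

By Theorem \ref{thm:classical}(1) applied to $\widehat M$, the integer $j$ is the value of the Euler class on a class in $H_2(\widehat M)$. The independence of the slopes makes $H_2(M)\to H_2(\widehat M)$ onto. Hence $j\in\langle e(\xi_{\mc B_0}),H_2(M)\rangle$. By Pontryagin's classification, the second obstruction to a relative homotopy is the class of $j$ in
\[
H^3(M,\partial M)\big/\big(e(\xi_{\mc B_0})\cup H^1(M,\partial M)\big)=\Z\big/\langle e(\xi_{\mc B_0}),H_2(M)\rangle,
\]
so it vanishes too.
\end{proof}

\begin{thebibliography}{Gom98}

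\bibitem[BP97]{BP97} R. Benedetti and C. Petronio, \emph{Branched standard spines of $3$-manifolds}, Lecture Notes in Math. 1653, Springer, 1997.

\bibitem[BP01]{BP01} R. Benedetti and C. Petronio, \emph{Reidemeister--Turaev torsion of $3$-dimensional Euler structures with simple boundary tangency and pseudo-Legendrian knots}, Manuscripta Math. 106 (2001), 13--61.

\bibitem[Cig26]{Cig} A. V. Cigna, \emph{A formula for the Euler class of foliations}, arXiv:2602.14990.

\bibitem[Cos05]{Cos} F. Costantino, \emph{Branched shadows and complex structures of $4$-manifolds}, arXiv:math/0502292.

\bibitem[CT08]{CT} F. Costantino and D. Thurston, \emph{$3$-manifolds efficiently bound $4$-manifolds}, J. Topol. 1 (2008), 703--745.

\bibitem[Dun20]{Dun} N. Dunfield, \emph{Floer homology, group orderability, and taut foliations of hyperbolic $3$-manifolds}, Geom. Topol. 24 (2020), 2075--2125.

\bibitem[Gom98]{Gom} R. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998), 619--693.

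\bibitem[HR17]{HR} Y. Huang and V. G. B. Ramos, \emph{An absolute grading on Heegaard Floer homology by homotopy classes of oriented $2$-plane fields}, J. Symplectic Geom. 15 (2017), 51--90.

\bibitem[Ish86]{Ish} I. Ishii, \emph{Flows and spines}, Tokyo J. Math. 9 (1986), 505--525.

\bibitem[IK14]{IK} M. Ishikawa and Y. Koda, \emph{Stable maps and branched shadows of $3$-manifolds}, arXiv:1403.0596.

\bibitem[KS12]{KS} B. Kalm\'ar and A. Stipsicz, \emph{Singular maps on exotic $4$-manifold pairs}, arXiv:1205.5919.

\bibitem[KM07]{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem[Les14]{Les14} C. Lescop, \emph{A combinatorial definition of the $\Theta$-invariant from Heegaard diagrams}, arXiv:1402.2261.

\bibitem[Les15]{Les15} C. Lescop, \emph{A formula for the $\Theta$-invariant from Heegaard diagrams}, Geom. Topol. 19 (2015), 1205--1248.

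\bibitem[Lev85]{Lev} H. Levine, \emph{Classifying immersions into $\R^4$ over stable maps of $3$-manifolds into $\R^2$}, Lecture Notes in Math. 1157, Springer, 1985.

\bibitem[OS04]{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. 159 (2004), 1027--1158.

\bibitem[SY06]{SY} O. Saeki and T. Yamamoto, \emph{Singular fibers of stable maps and signatures of $4$-manifolds}, Geom. Topol. 10 (2006), 359--399.

\bibitem[Tur94]{Tur} V. Turaev, \emph{Quantum invariants of knots and $3$-manifolds}, de Gruyter, 1994.

\end{thebibliography}

\end{document}
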